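\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Had}{\mathsf{H}}

\title{Sharp Quantum and Classical Tradeoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi proposed charging a quantum circuit only for the gates that do not preserve the computational basis. In this model he bounded the cost of generating a state, and he proved that unstructured search among $n$ items with $T$ queries and $\ell$ layers of such gates requires $T\ell=\Omega(n)$. We sharpen both results.

First, for every state and every error $\epsilon$, the least number of Hadamard gates that generate the state lies between $\lceil\log_2 s\rceil$ and $\lceil\log_2 s\rceil+6$. Here $s$ is the least number of basis states that carry probability $1-\epsilon^2$. This gives a quantum Knuth--Yao theorem with a universal additive constant. For $n\ge56$, the worst-case cost of generating an $n$-qubit state exactly is precisely $n+5$.

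Second, when $\ell$ and $T/\ell$ are large, the best success probability for search is $\sin^2\min\{\pi/2,\,2\sqrt{T\ell/n}\}+o(1)$. Near-certain success thus has the threshold $T\ell=\pi^2n/16$. The algorithm attaining it performs Grover's reflection with a single layer of Hadamard gates.
\end{abstract}

\noindent{\bf Keywords:} Quantum state generation, Hadamard count, Knuth--Yao theorem, Grover's Problem, quantum lower bound.

\section{Introduction.}
A quantum circuit that only permutes basis states and changes their phases can be followed classically, one basis state at a time. Any quantum speedup must therefore come from its other gates. Shi \cite{Shi} suggested treating those gates as a resource and asking how few of them a task requires.

Call a gate \emph{basis-preserving} if it maps every computational basis vector to a multiple of a computational basis vector, and \emph{basis-changing} otherwise. As in \cite{Shi}, basis-preserving gates are free, including arbitrary permutations and arbitrary diagonal unitaries on any number of qubits. All qubits start in $\ket0$. The only basis-changing gate in our algorithms is the Hadamard gate
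\[
\Had=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
Logarithms are to base 2.

Our first result concerns state generation. Knuth and Yao \cite{KY} showed that the expected number of fair coins needed to sample a distribution is within 2 of its Shannon entropy. Shi asked for the quantum counterpart. Let $H(\phi)$ be the entropy of the outcome of measuring $\ket\phi$ in the computational basis. For constant error he proved an upper bound of $O(H(\phi)\log H(\phi))$ basis-changing gates, and a lower bound proportional to the least entropy of a nearby state.

Later work narrows the gap to a factor of two. Suppose that $\ket\phi$ has $s$ nonzero amplitudes. A Hadamard gate at most doubles this number, so $\lceil\log s\rceil$ gates are necessary (see Jones, Linden and Skrzypczyk \cite{JLS}). The circuit of M\"ott\"onen et al.\ \cite{MVBS} uses one uniformly controlled rotation per qubit, and each costs two Hadamard gates when diagonal gates are free. So $2\lceil\log s\rceil$ gates suffice. We know of no better general upper bound. Constructions aimed at other costs, such as \cite{GKW}, also use two or more full Hadamard layers. The smoothed version of $\log s$ governs one-shot coherence dilution \cite{ZLYCM}, but that setting allows generalized measurements that are not free here. With physically incoherent operations, no supply of uniform superpositions yields a nonuniform pure state \cite{Lami}.

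We remove the factor of two. Let $h_\epsilon(\phi)$ be the least number of Hadamard gates that generate $\ket\phi$ within trace distance $\epsilon$. Let $s_\epsilon(\phi)$ be the least number of basis states that carry probability at least $1-\epsilon^2$. We prove that, for all $\ket\phi$ and all $0\le\epsilon<1$,
\begin{equation}\label{eq:main}
\lceil\log s_\epsilon(\phi)\rceil\ \le\ h_\epsilon(\phi)\ \le\ \lceil\log s_\epsilon(\phi)\rceil+6 .
\end{equation}
For large $s_\epsilon(\phi)$ the 6 can be replaced by 5, and 5 is optimal: for every $n\ge56$,
\begin{equation}\label{eq:worst}
\max\{h_0(\phi):\ \ket\phi\text{ is an $n$-qubit state}\}=n+5 .
\end{equation}

Our second result concerns Grover's Problem \cite{Grover}. Shi's tradeoff $T\ell=\Omega(n)$ between queries and layers is tight up to a constant factor. We find the constant, and the optimal success probability, when the number of layers is large.

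Sections 2 and 3 contain the two results, and Section 4 lists open problems.

\section{Generating a State.}
In the definition of $h_\epsilon(\phi)$, a circuit may use any number of ancillas and discard them at the end. Its output $\rho$ must satisfy $\frac12\|\rho-\ket\phi\bra\phi\|_{tr}\le\epsilon$. The circuits we construct return all ancillas to $\ket0$.

\subsection{Lists and moves.}
A \emph{list} is a finite multiset of nonnegative reals, to which zeros may be added or removed freely. It is \emph{uniform} if its entries are equal. The list of a vector consists of the squared moduli of its amplitudes.

A \emph{move} divides all the entries of a list into pairs, using extra zeros if desired. It then replaces each pair $(p,q)$ by a pair $(p',q')$ such that
\begin{equation}\label{eq:move}
p'+q'=p+q\qquad\text{and}\qquad (p'-q')^2\le4pq .
\end{equation}
Write $X\sim_tY$ if exactly $t$ moves can turn $X$ into $Y$.

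\begin{lemma}\label{lm:game}
Each Hadamard gate in a circuit performs one move on the list of the state, and basis-preserving gates leave the list unchanged. Conversely, if $\{1\}\sim_tY$ and $Y$ is the list of $\ket\phi$, then $t$ Hadamard gates suffice to generate $\ket\phi\ket{0\cdots0}$ exactly.
\end{lemma}
\begin{proof}
A Hadamard gate on the last qubit maps $\sqrt p\,\ket{c,0}+e^{i\theta}\sqrt q\,\ket{c,1}$ to a vector with squared moduli $(p+q)/2\pm\sqrt{pq}\cos\theta$. As $\theta$ varies, these are exactly the pairs allowed by (\ref{eq:move}). With enough ancillas, a basis-preserving gate can set up any pairing and any angles. A final basis-preserving gate puts the amplitudes in their places and corrects their phases.
\end{proof}

Given equal sums, the inequality in (\ref{eq:move}) is equivalent to $(p-q)^2+(p'-q')^2\le(p+q)^2$. Hence moves are reversible, and $\sim_t$ is symmetric. Sequences of the \emph{same length} can be run in parallel on disjoint parts of a list. No entry can sit out a move, so we keep exact track of lengths.

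\begin{lemma}\label{lm:avg}
Let $X$ and $Y$ have the same total and at most $2^j$ entries each. Let $U$ be the uniform list with that total and $2^j$ entries. Then $X\sim_jU$. If $j\ge1$, then $X\sim_tY$ for every $t\ge2j$.
\end{lemma}
\begin{proof}
Pad $X$ to $2^j$ entries. By induction, $j-1$ moves make each of its two halves uniform. Pair the entries of one half with those of the other, and replace each pair by two copies of its mean. For the second claim, go from $X$ to $U$ and from $U$ to $Y$. Any surplus moves can be spent at $U$, leaving it unchanged.
\end{proof}

In particular, two moves can replace a pair by any pair with the same sum. Merging $2^j$ equal entries takes only $j$ moves, against the $2j$ that the lemma gives for arbitrary entries.

\subsection{Upper bound.}
The idea is to run the circuit backwards and make most of the list uniform at once, using small donations from the larger entries.

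Sort a list in nonincreasing order and pair consecutive entries. Write the pairs, row by row, into a rectangular array. Let $P_{ij}$ be the sum of the pair in row $i$ and column $j$. For $i\ge2$ define
\[
D_{ij}=\sum_{k\ge i}(P_{k1}-P_{kj}).
\]
Every term is nonnegative. Since $P_{k+1,1}\le P_{kj}$, the sum is at most $P_{i1}$ by telescoping. Thus
\begin{equation}\label{eq:donate}
0\le D_{ij}\le P_{i1}\le P_{i-1,j}.
\end{equation}

\begin{lemma}\label{lm:six}
If $Y$ has at most $2^n$ entries and total $w$, then $Y\sim_{n+6}\{w\}$.
\end{lemma}
\begin{proof}
For $n\le6$ this follows from Lemma~\ref{lm:avg}. Let $n\ge7$. Pad $Y$ to $2^n$ entries and form the array with 8 rows and $m=2^{n-4}$ columns.

In the first two moves, merge every pair in rows $2,\dots,8$ into one entry. At the same time, replace the $j$th pair of row 1 by $(P_{1j}-D_{2j},\,D_{2j})$. This is possible by (\ref{eq:donate}).

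For each $j$, the eight entries $D_{2j},P_{2j},\dots,P_{8j}$ add up to $\sum_{k\ge2}P_{k1}$, which does not depend on $j$. Six moves merge each such group into one entry. The resulting $m$ entries are equal, so $n-4$ further moves merge them. This takes $n+2$ moves in all.

By induction, the same $n+2=(n-4)+6$ moves can merge the $m$ entries $P_{1j}-D_{2j}$. Two entries remain, and two more moves merge them. The total is $2+(n+2)+2=n+6$.
\end{proof}

Saving one more gate takes three further lemmas. The first is Walker's alias method \cite{Walker}, which Babbush et al.\ \cite{Babbush} used to prepare states entangled with a garbage register.

\begin{lemma}\label{lm:alias}
Suppose that at most $L$ nonnegative amounts have total $L$. Then $L$ units can each be cut into two pieces, and the pieces shared out, so that every amount is the sum of its own pieces. No amount receives more than $L$ nonzero pieces.
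\end{lemma}
\begin{proof}
Pad to $L$ amounts. The case $L=1$ is trivial. Otherwise take a smallest amount $a\le1$ and a largest one $b\ge1$ among the rest. Cut one unit into $a$ and $1-a$, giving the first piece to $a$ and the second to $b$. Delete $a$, reduce $b$ by $1-a$, and repeat.
\end{proof}

\begin{lemma}\label{lm:fine}
Let $\mu\ge38$, and let $X$ and $Y$ have the same total $w>0$. Suppose that $X$ has at most $2^{18}$ entries, each at most $w/128$, and that $Y$ has at most $2^{\mu+1}$ entries. Then $X\sim_{\mu+2}Y$.
\end{lemma}
\begin{proof}
Pad $Y$ to $N=2^{\mu+1}$ entries. Divide a circle of length $N$ into unit arcs, one for each entry, and spread each entry evenly over its arc as a mass.

Take a positive entry $x$ of $X$. The arcs of length $xN/w$ have average mass $x$, so by continuity one of them has mass exactly $x$. Assign that arc to $x$, delete it, and close up the circle. The ratio of length to mass is still $N/w$, so we may repeat with the next entry. In the end each $x$ owns a region of the original circle, with mass $x$ and length at most $N/128=2^{\mu-6}$. At most $2^{19}$ cuts have been made.

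Call an entry of $Y$ \emph{whole} if no cut falls inside its unit arc. Let $y_x\le x$ be the total of the whole entries in the region of $x$. Use two moves to split every $x$ into $y_x$ and $x-y_x$. By Lemma~\ref{lm:six}, another $\mu$ moves turn $y_x$ into those whole entries, of which there are at most $2^{\mu-6}$.

The remainders $x-y_x$ and the entries of $Y$ that are not whole form two lists with the same total. Each has at most $2^{19}$ entries. By Lemma~\ref{lm:avg}, the same $\mu\ge38$ moves turn the first into the second.
\end{proof}

\begin{lemma}\label{lm:flat}
Suppose that $Y$ has $2N$ positive entries, the largest at most twice the smallest. Then $U\sim_2Y$, where $U$ is the uniform list with the same total and $2N$ entries.
\end{lemma}
\begin{proof}
Scale so that the mean entry is 1, and let $a$ be the smallest entry. Then $a\le1\le2a$. Pair the entries arbitrarily and let $S_1,\dots,S_N$ be the pair sums. The numbers $S_i-2$ add up to zero and lie in the interval $I=[2a-2,4a-2]$, which contains 0.

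Order the pairs so that all partial sums $\sigma_i=\sum_{k\le i}(S_k-2)$ lie in $I$. To do so, take a nonnegative term next when the current sum is at most 0, and a negative term otherwise. Put $\delta_i=\sigma_i-3a+2$. Then $|\delta_i|\le a\le1$ and $\delta_0=\delta_N$.

The first move turns the $i$th pair $(1,1)$ of $U$ into $(1+\delta_i,1-\delta_i)$. The second move pairs $1+\delta_i$ with $1-\delta_{i-1}$. These have sum $S_i$ and differ by at most $2a$. The $i$th pair of $Y$ has product at least $a^2$. So (\ref{eq:move}), read backwards, allows this move to produce $Y$.
\end{proof}

\begin{lemma}\label{lm:five}
If $n\ge56$ and $Y$ has at most $2^n$ entries and total $w$, then $\{w\}\sim_{n+5}Y$.
\end{lemma}
\begin{proof}
Put $L=2^{17}$, $\mu=n-18\ge38$ and $M=2^\mu$. Scale so that $w=L$. Pad $Y$ to $2^n$ entries and form the array with $L$ rows and $M$ columns. Let $W_1\ge\dots\ge W_L$ be the row totals.

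\emph{Setting blocks aside.} If $W_1\ge128$, we set nothing aside. Suppose that $W_1<128$. Rows with total below $1/2$ contribute at most $L/2$, so at least $L/256=512$ rows have total at least $1/2$. Let $x_i$ be the largest of the $2M$ entries in row $i$. Then
\[
2Mx_3\le W_2<128,\qquad 2Mx_{511}\ge W_{511}\ge1/2,
\]
so $x_3/x_{511}<256$. Hence at most 7 of the 254 ratios $x_i/x_{i+2}$, $i=3,5,\dots,509$, exceed 2. When the ratio is at most 2, rows $i$ and $i+1$ form a \emph{block} of $4M$ entries to which Lemma~\ref{lm:flat} applies. Set 128 such blocks aside.

\emph{The other rows.} Renumber the remaining rows $1,\dots,R$, so that $R=L$ in the first case and $R=L-256$ in the second. They are still sorted. Define $P_{ij}$ and $D_{ij}$ for this array. Put $d_{ij}=D_{ij}$ for $3\le i\le R$, and $d_{2j}=d_{R+1,j}=0$. Let
\[
Q_{ij}=P_{ij}-d_{i+1,j}\qquad(1\le i\le R).
\]
These numbers are nonnegative by (\ref{eq:donate}), and
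\begin{equation}\label{eq:row}
Q_{ij}+d_{ij}=P_{i1}\qquad(3\le i\le R).
\end{equation}
Let $E$ be the list of the $2M$ numbers $Q_{1j},Q_{2j}$, and let $e$ be its total. Note that $e\ge W_1$.

\emph{The first 19 moves.} Consider the following amounts:
\begin{itemize}
\item the total of each block;
\item the amount $MP_{i1}$ for each $3\le i\le R$;
\item the single amount $e$ if $W_1\ge128$, and otherwise 128 copies of $e/128$.
\end{itemize}
By (\ref{eq:row}) they add up to $L$. There are $L-1$ of them in the first case and $L-2$ in the second. Use 17 moves to turn $\{L\}$ into $L$ unit entries, and two moves to cut these as in Lemma~\ref{lm:alias}. Each amount now has at most $L\le M$ pieces.

\emph{The next $\mu+2$ moves.} We do three things in parallel.
\begin{itemize}
\item The pieces of each block become $4M$ equal entries, by Lemma~\ref{lm:avg}.
\item For $i\ge3$, the pieces of $MP_{i1}$ become $M$ copies of $P_{i1}$ in $\mu$ moves. Two more moves split the $j$th copy into $Q_{ij}$ and $d_{ij}$.
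\item The pieces making up $e$ become $E$, by Lemma~\ref{lm:fine}. There are at most $2L=2^{18}$ of them. Each is at most $1\le e/128$ in the first case, and at most $e/128$ in the second.
\end{itemize}

\emph{The last two moves.} Each block is completed by Lemma~\ref{lm:flat}. For every $i$ and $j$, the pair $(Q_{ij},d_{i+1,j})$ has sum $P_{ij}$, and we turn it into the pair of $Y$ at position $(i,j)$. We have reached $Y$ in $19+(\mu+2)+2=n+5$ moves.
\end{proof}

\begin{theorem}\label{thm:upper}
For every state $\ket\phi$ and every $0\le\epsilon<1$,
\[
h_\epsilon(\phi)\le\lceil\log s_\epsilon(\phi)\rceil+6 .
\]
If $s_\epsilon(\phi)>2^{55}$, the 6 can be replaced by 5. Moreover, $h_0(\phi)\le n+5$ for every state on $n\ge56$ qubits.
\end{theorem}
\begin{proof}
Project $\ket\phi$ onto its $s_\epsilon(\phi)$ most likely basis states and normalize. The result has squared overlap at least $1-\epsilon^2$ with $\ket\phi$, so it is within trace distance $\epsilon$. Generate it exactly by Lemma~\ref{lm:game} together with Lemma~\ref{lm:six} or Lemma~\ref{lm:five}. The last claim follows directly from Lemmas~\ref{lm:game} and~\ref{lm:five}.
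\end{proof}

\subsection{Lower bound.}
The first lower bound is the support-counting argument of the introduction, extended to mixed outputs.

\begin{theorem}\label{thm:lower}
Suppose that a circuit generates $\ket\phi$ within trace distance $\epsilon$ using $t$ basis-changing gates, each on at most $c$ qubits. Then $ct\ge\log s_\epsilon(\phi)$.
\end{theorem}
\begin{proof}
Each such gate multiplies the number of nonzero amplitudes by at most $2^c$. So the output $\rho$ is supported on the span of a set $S$ of at most $2^{ct}$ basis states. Write $\ket\phi=\cos\theta\ket u+\sin\theta\ket v$ with $0\le\theta\le\pi/2$, where $\ket u$ is a unit vector in that span and $\ket v$ is a unit vector orthogonal to the span. We may assume $\theta>0$.

The operator $\ket\phi\bra\phi-\ket u\bra u$ has a unit eigenvector $\ket\psi$ in the span of $\ket u$ and $\ket v$ with eigenvalue $\sin\theta$. Since $\rho\ket v=0$, we have $\bra\psi\rho\ket\psi\le|\langle\psi|u\rangle|^2$. Therefore
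\[
\epsilon\ge|\langle\psi|\phi\rangle|^2-\bra\psi\rho\ket\psi\ge\sin\theta .
\]
Thus $S$ carries probability $\cos^2\theta\ge1-\epsilon^2$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} prove (\ref{eq:main}). They also show that allowing arbitrary one-qubit gates saves at most six gates. The next theorem completes the proof of (\ref{eq:worst}).

\begin{theorem}\label{thm:five}
Let $n\ge18$ and $\Lambda=9^{2^{n+5}}$. Let $\ket\phi$ be an $n$-qubit state whose probabilities are proportional to $\Lambda^{-1},\Lambda^{-2},\dots,\Lambda^{-2^n}$. Then $h_0(\phi)\ge n+5$.
\end{theorem}
\begin{proof}
Suppose that $T\le n+4$ gates suffice. Let $X_0=\{1\},X_1,\dots,X_T$ be the lists of the successive states. In this proof, ``entry'' means positive entry.

\emph{Classes.} The lists contain fewer than $2^{n+5}$ entries altogether. Sort all their values, and start a new \emph{class} whenever two consecutive values differ by a factor greater than 9. Values in one class differ by a factor less than $\Lambda$.

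Suppose that a move, in either direction, replaces $(p,q)$ by $(p',q')$, where $p\ge q$, $p'\ge q'$ and $p>0$. Both $p$ and $p'$ lie between $(p+q)/2$ and $p+q$, so they belong to the same class $u$. If $q$ is not in $u$, then $q<p/9$. In that case $p'-q'\le2\sqrt{pq}<\frac35(p+q)$, so $p'<4q'$ and $q'$ is in $u$. In terms of classes, the only possible replacements are therefore
\begin{equation}\label{eq:types}
(u,u)\leftrightarrow(u,u),\qquad (u,u)\leftrightarrow(u,v),\qquad (u,u)\leftrightarrow(u,0),
\end{equation}
where $v$ is a class below $u$.

We claim that if $t\ge6$ and $X_t$ has $N$ entries, with at most $G$ in each class, then
\begin{equation}\label{eq:claim}
2^t+2^{13}G\ \ge\ \frac{288\,N}{32+G}.
\end{equation}
Let $N_r$ be the number of entries of $X_{t-r}$. We bound $N_6$ from both sides.

\emph{Counting forwards.} Let $A_k$ be the number of entries of $X_k$ in the top class, which contains the value 1. Let $B_k$ be the number of other entries. Checking (\ref{eq:types}) shows that a move at most doubles $A_k+3B_k$, and that $A_k\le2A_{k+1}$. Hence $A_k+3B_k\le2^k$ and $A_{t-6}\le64G$. It follows that
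\begin{equation}\label{eq:fwd}
3N_6\le2^{t-6}+128G .
\end{equation}

\emph{Counting backwards.} Consider the reversed move from $X_{t-r+1}$ to $X_{t-r}$. In a replacement $(u,v)\to(u,u)$, say that the entry of class $v$ is \emph{absorbed}. Let $b_r$ be the number of absorbed entries. Every pair keeps at least half of its number of entries, and a pair with an absorbed entry keeps two. So $N_r\ge N_{r-1}/2+b_r$, and
\[
64N_6\ge N+\sum_{r=1}^62^rb_r .
\]
Now fix a class. Let $j_r$ be its number of entries in $X_{t-r}$, and let $b'_r$ be its share of $b_r$. By (\ref{eq:types}), $j_r\ge(j_{r-1}-b'_r)/2$. If $j_6=0$, this gives $\sum_{r=1}^62^rb'_r\ge2j_0$. At most $N_6$ classes have $j_6>0$, and they contain at most $GN_6$ entries of $X_t$. Summing over the other classes,
\[
64N_6\ge N+2(N-GN_6).
\]
Thus $N_6\ge3N/(64+2G)$, which together with (\ref{eq:fwd}) proves (\ref{eq:claim}).

\emph{Conclusion.} The output is pure, so the final state is $\ket\phi\ket\gamma$ for some state $\ket\gamma$ of the discarded qubits. Let $\ket\gamma$ have $g$ nonzero amplitudes. Then $X_T$ has $g2^n\le2^T$ entries, so $g\le16$. By the choice of $\Lambda$, at most $g$ of them lie in any one class.

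If $g\ge2$, apply (\ref{eq:claim}) with $t=T$ and $G=g$. This gives $2^{n+4}+2^{17}\ge\frac{288}{17}2^n$, which is false for $n\ge18$.

If $g=1$, the entries of $X_T$ lie in distinct classes. By (\ref{eq:types}), every pair entering the last move has the form $(u,u)$, with a different $u$ for each pair. So $X_{T-1}$ has at least $2^n$ entries, at most two in each class. Now (\ref{eq:claim}) gives $2^{n+3}+2^{14}\ge\frac{144}{17}2^n$, which is also false.
\end{proof}

Finally, we express (\ref{eq:main}) in terms of Shannon entropy.

\begin{corollary}\label{cor:entropy}
For $0<\epsilon<1$ we have $h_\epsilon(\phi)\le H(\phi)/\epsilon^2+7$.

Let $V$ be the variance of $\log(1/p_y)$, where $y$ is drawn from the measurement distribution $p$ of $\ket\phi$. If $V>0$ and $0<\epsilon^2<1/2$ is fixed, then as $N\to\infty$,
\[
h_\epsilon(\phi^{\otimes N})=NH(\phi)+\sqrt{NV}\,\Phi^{-1}(1-\epsilon^2)-\tfrac12\log N+O(1),
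\]
where $\Phi$ is the standard normal distribution function.
\end{corollary}
\begin{proof}
By Markov's inequality, the outcomes with $p_y\ge2^{-H(\phi)/\epsilon^2}$ carry probability at least $1-\epsilon^2$. There are at most $2^{H(\phi)/\epsilon^2}$ of them, which proves the first claim.

Strassen's source coding theorem \cite{Strassen,KV} states that the displayed expansion holds for the logarithm of the least size of a set of probability at least $1-\epsilon^2$ under $p^{\otimes N}$. That quantity is $\log s_\epsilon(\phi^{\otimes N})$, so (\ref{eq:main}) gives the second claim.
\end{proof}

\begin{remark}
The factor $\epsilon^{-2}$ is necessary. For $\epsilon<1/2$, put probability $1-2\epsilon^2$ on one basis state and spread the rest evenly over $2^m$ others. Then $H(\phi)\le2\epsilon^2m+1$, while $s_\epsilon(\phi)\ge2^{m-1}$. In particular, the factor $1/\epsilon$ displayed in the upper bound of \cite{Shi}, where $\epsilon$ is a constant, is not valid uniformly in $\epsilon$.
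\end{remark}

\section{The Sharp Tradeoff for Grover's Problem.}
\subsection{The model.}
In this section $n$ is the length of a string $x\in\{0,1\}^n$ that contains exactly one 1. The goal is to find its position, using the oracle gate $\ket{i,b}\mapsto\ket{i,b\oplus x_i}$.

An algorithm with $\ell$ layers applies $B_0,F_1,B_1,\dots,F_\ell,B_\ell$ in turn, measures in the computational basis, and answers with a function of the outcome. Each layer $F_j$ applies $\Had$ to every qubit in some set. Each block $B_j$ consists of basis-preserving gates and $k_j$ oracle gates. Let $P(n,T,\ell)$ be the supremum of the worst-case success probability over algorithms with at most $\ell$ layers and at most $T$ queries.

\subsection{The optimal success probability.}
Shi \cite{Shi} proved that bounded error requires $T\ell=\Omega(n)$, and Shepherd \cite{Shepherd} gave an average-case form, $\sum_j\sqrt{k_j}=\Omega(\sqrt n)$. The matching algorithm in \cite{Shi} runs Grover's search over groups of positions. It spends two layers on each reflection, and so reaches near-certain success at $T\ell\approx\pi^2n/8$. The true threshold is half of this. Write
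\[
f(\alpha)=\sin^2\min\{\alpha,\pi/2\}.
\]

\begin{theorem}\label{thm:grover}
Let $n\to\infty$ and $\ell\to\infty$. Suppose that $T/\ell$ is a positive integer or tends to infinity. Then
\[
P(n,T,\ell)=f\bigl(2\sqrt{T\ell/n}\bigr)+o(1).
\]
In particular, success probability $1-o(1)$ is attainable if and only if $T\ell\ge(\pi^2/16-o(1))n$.
\end{theorem}

The theorem follows from two propositions, stated here as lemmas. The first applies Zalka's argument \cite{Zalka}, in the angular form of Dohotaru and H{\o}yer \cite{DH}, to Shi's blocks.

\begin{lemma}\label{lm:angle}
Even if the $F_j$ are arbitrary unitaries independent of $x$, the average success probability is at most
\[
f\Bigl(\arcsin\frac1{\sqrt n}+2\sum_{j=0}^\ell\arcsin\sqrt{\min\{1,k_j/n\}}\Bigr).
\]
\end{lemma}

The second is the new ingredient. Kato \cite{Kato} and Jiang, Rieffel and Wang \cite{JRW} showed that a layer of suitably chosen one-qubit rotations can take the place of Grover's reflection with $O(\sqrt n)$ queries. We obtain the reflection itself, to any accuracy, from one layer of Hadamard gates.

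\begin{lemma}\label{lm:algo}
For all $1\le k\le n$ and $j\ge0$,
\[
P\bigl(n,\,k(j+1),\,j+2\bigr)\ge\sin^2\Bigl((2j+1)\arcsin\sqrt{k/n}\Bigr).
\]
\end{lemma}

\subsection{Proofs.}
\begin{proof}[Proof of Lemma~\ref{lm:angle}]
At any stage, let $\psi^i$ be the state when position $i$ is marked, and let $\psi$ be the state when the oracle string is all zero. Compare the unit vectors
\[
\Psi=n^{-1/2}\bigoplus_i\psi^i,\qquad \Psi_0=n^{-1/2}\bigoplus_i\psi
\]
by their angle $\arccos\operatorname{Re}\langle\Psi|\Psi_0\rangle$. This angle starts at zero, obeys the triangle inequality, and is unchanged by the layers.

Let $B_j^i$ and $B_j^0$ denote block $j$ with the two oracles. Starting from a basis state, $B_j^0$ queries at most $k_j$ positions. If $i$ is not among them, $B_j^i$ acts on that basis state in the same way. Let $\Pi_i$ project onto the basis states from which $B_j^0$ queries $i$. Then
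\[
\frac1n\sum_i\|(B_j^i-B_j^0)\psi\|^2\le\frac4n\sum_i\|\Pi_i\psi\|^2\le4\min\{1,k_j/n\}.
\]
Unit vectors at distance $d$ form an angle $2\arcsin(d/2)$. So the block increases the angle by at most $2\arcsin\sqrt{\min\{1,k_j/n\}}$.

Let $\Pi$ be the projector that selects, in the $i$th summand, the outcomes with answer $i$. At the end, $\|\Pi\Psi\|^2$ is the average success probability, and $\|\Pi\Psi_0\|^2\le1/n$. The difference between $\arcsin\|\Pi\Psi\|$ and $\arcsin\|\Pi\Psi_0\|$ is at most the angle between the two vectors. The bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:algo}]
Fix $r\ge2$. Let $w$ be a large even integer, and define $\theta\in(0,\pi/2)$ by $\sin\theta=2^{-w/2}$.

\emph{A small rotation from one layer.} A \emph{cell} is a register of $w$ qubits. Let $\ket A=\ket{0^w}$, and let $\ket B$ be the uniform superposition of the nonzero strings. Then
\[
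\Had^{\otimes w}\ket A=\sin\theta\ket A+\cos\theta\ket B,\qquad
\Had^{\otimes w}\ket B=\cos\theta\ket A-\sin\theta\ket B .
\]
Let the diagonal gate $D$ multiply $\ket{0^w}$ by $e^{i\pi/4}$ and every other basis state by $e^{-i\pi/4}$. In the basis $\ket A,\ket B$,
\[
G=D\,\Had^{\otimes w}D=\begin{pmatrix}i\sin\theta&\cos\theta\\ \cos\theta&i\sin\theta\end{pmatrix}.
\]
The states $\ket{C_\pm}=(\ket A\pm\ket B)/\sqrt2$ are eigenvectors of $G$, with eigenvalues $e^{i\theta}$ and $-e^{-i\theta}$.

\emph{The reflection.} Let $\beta$ be the integer nearest to $\pi/(2^r\theta)$, and take $m=\beta2^r$ cells. Then $m\theta\to\pi$ as $w\to\infty$. Label the cells by vectors of $\mathbb F_2^r$, using each label $\beta$ times. The \emph{syndrome} of a basis state is the sum of the labels of its nonzero cells.

In the state $\ket\Omega=\ket{C_+}^{\otimes m}$, each cell is nonzero independently with probability $1/2$, so the syndrome is uniformly distributed. Thus $\ket\Omega=2^{-r/2}\sum_\sigma\ket{\bar\sigma}$, where $\ket{\bar\sigma}$ is the normalized component with syndrome $\sigma$. Let $\mathcal V$ be the span of these $2^r$ orthonormal vectors. It has the orthonormal basis
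\[
\ket{\Omega_u}=2^{-r/2}\sum_\sigma(-1)^{u\cdot\sigma}\ket{\bar\sigma},\qquad u\in\mathbb F_2^r .
\]
The vector $\ket{\Omega_u}$ is a product state. A cell with label $v$ is in state $\ket{C_-}$ if $u\cdot v=1$, and in state $\ket{C_+}$ otherwise. For $u\ne0$, exactly $m/2$ cells are of each kind; this is the constant-weight property of the simplex code. Since $m/2$ is even, $G^{\otimes m}$ fixes $\ket{\Omega_u}$ for every $u\neq0$. It multiplies $\ket\Omega=\ket{\Omega_0}$ by $e^{im\theta}$. Hence $G^{\otimes m}$ preserves $\mathcal V$, and on $\mathcal V$ it equals
\[
I-(1-e^{im\theta})\ket\Omega\bra\Omega .
\]
As $w\to\infty$, this tends to the reflection $I-2\ket\Omega\bra\Omega$. It uses one layer.

\emph{The initial state.} Give each cell a control qubit. In the first layer, apply $\Had$ to the control and to the first half of the cell. Swap the two halves if the control is 1. In the second layer, apply $\Had$ to the first half again. The result is $(\ket0\ket A+\ket1\Had^{\otimes w}\ket A)/\sqrt2$.

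Now flip the control if the cell is nonzero. The resulting state has overlap $(1+\cos\theta)/2\ge1-\theta^2/4$ with $\ket0\ket{C_+}$. Over all cells, the overlap with $\ket{0^m}\ket\Omega$ is at least $1-m\theta^2/4$, which tends to 1. The first layer also prepares one qubit in the state $(\ket0-\ket1)/\sqrt2$, to serve as the oracle's target.

\emph{The search.} Read $\sigma$ as an integer in $\{0,\dots,2^r-1\}$, and let
\[
S_\sigma=\{k\sigma,\,k\sigma+1,\,\dots,\,k\sigma+k-1\}\bmod n .
\]
The fraction $p$ of these sets that contain the marked position satisfies $|p-k/n|\le2^{-r}$. A block with $k$ queries can negate $\ket{\bar\sigma}$ exactly when $S_\sigma$ contains the marked position: it computes each element of $S_\sigma$, queries it, and uncomputes it.

Prepare the initial state, and apply this block followed by $G^{\otimes m}$, $j$ times in all. In the limit $w\to\infty$ these are Grover iterations on $\mathcal V$. By the standard analysis \cite{BBHT}, the probability that $S_\sigma$ then contains the marked position tends to $\sin^2((2j+1)\arcsin\sqrt p)$. A last block of $k$ queries reads the positions in $S_\sigma$ and reports the marked one. We have used $j+2$ layers and $k(j+1)$ queries. Let $w\to\infty$ and then $r\to\infty$.
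\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grover}]
Passing to a subsequence, assume that $2\sqrt{T\ell/n}\to\alpha\in[0,\infty]$.

For the upper bound we may assume $\alpha<\pi/2$. Then $k_j/n\le T/n\to0$, so $\arcsin\sqrt{k_j/n}=(1+o(1))\sqrt{k_j/n}$ uniformly in $j$. By the Cauchy--Schwarz inequality, $\sum_j\sqrt{k_j}\le\sqrt{(\ell+1)T}$. Lemma~\ref{lm:angle} gives $P\le f(\alpha)+o(1)$.

For the lower bound, put $k=\min\{\lfloor T/\ell\rfloor,\lceil n/\ell^2\rceil\}$ and $a=\arcsin\sqrt{k/n}$. Then $a\to0$ and
\[
(2\ell-3)a\ge(2\ell-3)\sqrt{k/n}\ge\min\{\alpha,2\}-o(1).
\]
So for some $0\le j\le\ell-2$, the angle $(2j+1)a$ is within $o(1)$ of $\min\{\alpha,\pi/2\}$. The algorithm of Lemma~\ref{lm:algo} for these $k$ and $j$ uses at most $\ell$ layers and at most $T$ queries. Hence $P\ge f(\alpha)-o(1)$.
\end{proof}

\section{Discussion.}
We have determined the Hadamard cost of every state to within six gates, the exact worst case for $n\ge56$ qubits, and the leading constant in the tradeoff for search. Shi's remaining question, an oracle separation of consecutive levels of the Fourier hierarchy, was recently answered by Mantri \cite{Mantri}. We close with three open problems.

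For $18\le n\le55$, our bounds leave the worst-case cost of an $n$-qubit state at $n+5$ or $n+6$. Do $n+5$ Hadamard gates suffice for every $n$?

Our state generation circuits make full use of the model: their basis-preserving gates may have exponential size and arbitrary phases. How does (\ref{eq:main}) change if the only free gates are NOT and Toffoli gates, or if the Hadamard gates must be grouped into few layers?

Finally, Theorem~\ref{thm:grover} requires $\ell\to\infty$, and its algorithm uses far more than $\log n$ qubits. The optimal success probability for a fixed number of layers, or with $O(\log n)$ qubits, remains to be found.

\end{document}
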